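\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pole}{pole}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fr}{Fr}
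\DeclareMathOperator{\St}{St}

\begin{document}

\title{Weights and tautological classes of wild Hitchin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wild Hitchin spaces parametrize stable Higgs bundles on a curve with prescribed
irregular polar parts. We show that their cohomology need not be pure, and need
not be generated by tautological classes. Take any unramified irregular type in
which two differences of eigenvalues have degrees at least two apart. If it is
imposed at sufficiently many points of any curve, with suitable residues, then
both properties fail, and the impure part grows exponentially with the number of
points. We also find rank three wild character varieties of the sphere with
nonzero odd cohomology. This disproves Diaconescu's conjectural formula for
their weighted Poincar\'e polynomials.
\end{abstract}
\maketitle

\section{Introduction}

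\subsection{Hitchin spaces and tautological classes}
The moduli space of stable Higgs bundles of coprime rank and degree on a curve
has two basic cohomological properties. Its mixed Hodge structure is pure,
because scaling the Higgs field retracts it onto a projective subvariety. Its
cohomology ring is generated by tautological classes, by a theorem of
E.~Markman~\cite{ma}. The second property is an essential input in the
proofs~\cite{ms},~\cite{hmms} of the $P=W$ conjecture for $GL_n$.

If the Higgs field has poles of higher order with fixed polar parts, one obtains
the wild Hitchin spaces of O.~Biquard and P.~Boalch~\cite{bb}. Scaling does not
preserve them. As a step towards the wild $P=W$ conjecture, J.~C.~Lee and
S.~Lee~\cite{ll} proved that tautological classes generate the {\em pure part}
of the cohomology when distinct eigenvalues have distinct leading terms. They
deduced the generation of the whole ring for simple poles with full flags. This
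leaves the question whether purity and Markman's theorem extend to irregular
poles.

We show that they do not. Let $Q=\diag(Q_1,\ldots,Q_n)$ be an unramified
irregular type, and let $a$ and $b$ be the largest and the smallest of the
degrees of $Q_i-Q_j$, $i\ne j$. Assume $a\ge b+2$, and impose $Q$ at $r$ points
of an arbitrary curve. Then for large $r$ the codimension of the pure part is
exponentially large in $r$ (Theorem~\ref{main}). The residues can be taken to be
zero if $n=3$ or if the $Q_i$ are distinct. The simplest example is
$Q=\diag(0,0,z^{-2})$. In rank three the tautological classes span an
exponentially small fraction of the cohomology.

\subsection{Wild character varieties}
T.~Hausel, M.~Mereb and M.~L.~Wong~\cite{hmw} counted the points of wild
character varieties with regular semisimple leading terms, and conjectured a
formula for their mixed Hodge polynomials. D.-E.~Diaconescu, R.~Donagi and
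T.~Pantev~\cite{ddp} allowed repeated eigenvalues at one point of $\BP^1$.
Diaconescu~\cite{di} then stated a conjecture for all curves and any number of
points. In genus zero it implies that the odd cohomology vanishes. We prove
that the odd cohomology is nonzero for rank three and multiplicities $(2,1)$,
for all but finitely many pairs $a\ge2$, $r\ge5$ (Theorem~\ref{betti}). So the
conjecture is false (Corollary~\ref{false}).

The derivation in~\cite{ddp} uses a colored form of the
Oblomkov--Rasmussen--Shende conjecture. A counterexample to the uncolored form
was recently given in~\cite{ors}; our argument is independent of it.

\subsection{The method}
In rank three we compare two estimates. The resolution of the diagonal, due to
G.~Ellingsrud and S.~A.~Str{\o}mme~\cite{es} and used as
in~\cite{ma},~\cite{ll}, bounds the pure part from above
(Corollary~\ref{upper}). A count over $\BF_q$ by the method
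of~\cite{hrv},~\cite{hmw}, evaluated at $q=-1$, bounds the whole cohomology from
below. The representation of $GL_3(\BF_q)$ of dimension $q^2+q$ makes the second
bound larger than the first. When the $Q_i$ are distinct, we twist Frobenius by
a rotation of the Stokes data of the lower level, and compute the twisted count
on the Drinfeld curve. A correspondence of the kind used by
H.~Nakajima~\cite{na} then carries the impure classes to higher rank
(Proposition~\ref{raise}).

We make no claim for $a\le b+1$, which includes the setting of~\cite{hmw}. Our
results contradict neither the one point formula of~\cite{ddp} nor the wild
$P=W$ conjecture.

\section{Wild Hitchin spaces}

\subsection{Irregular types}
\label{types}
Let $X$ be a smooth connected complex projective curve of genus $g$. We choose
distinct points $p_1,\ldots,p_r$ and a local parameter $z_s\in\BC(X)$ at each
$p_s$. An {\em irregular type} of rank $n\ge2$ is a matrix
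$Q=\diag(Q_1,\ldots,Q_n)$ with $Q_i\in z^{-1}\BC[z^{-1}]$. We write $\deg$ for
the degree in $z^{-1}$, with $\deg0=0$, and set
$$a=\max_{i\ne j}\deg(Q_i-Q_j),\qquad b=\min_{i\ne j}\deg(Q_i-Q_j),$$
$$\kappa=2a+1\ \text{ if }b=0,\qquad\kappa=4(a-b)\ \text{ if }b>0.$$
We always assume $a>b$. Choose the numbering so that $\deg(Q_1-Q_2)=b$. Some
$Q_1-Q_j$ has degree $a$, so we may also assume
$\deg(Q_1-Q_3)=\deg(Q_2-Q_3)=a$. Thus $n\ge3$, and the first three entries form
an irregular type with the same $a$ and $b$.

Given residues $\lambda_{si}\in\BC$, put
$\alpha_{si}=dQ_i(z_s)+\lambda_{si}\,dz_s/z_s$. We impose two conditions:

(a) $\lambda_{si}=0$ for $i\le3$;

(b) for $i>3$ we have $\sum_s\lambda_{si}=0$, and $\alpha_{1i}\ne\alpha_{1j}$
for all $j<i$.

\noindent
Zero residues satisfy them if $n=3$ or $b>0$. In general one can take
$\lambda_{1i}=-\lambda_{2i}=i$ for $i>3$, and all other residues zero.

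\subsection{Higgs bundles}
\label{higgs}
A {\em Higgs bundle of type $\alpha$} is a rank $n$ vector bundle $E$ with a
meromorphic map $\phi:E\to E\otimes K_X$, regular away from the $p_s$, such that
$\phi-\diag(\alpha_{s1},\ldots,\alpha_{sn})$ is regular in some formal
trivialization at each $p_s$. The {\em wild Hitchin space} $M$ is the moduli
space of stable Higgs bundles of type $\alpha$ and degree $1$. It is a smooth
quasiprojective fine moduli space; we recall why in~\ref{surface}
and~\ref{compact}.

Let $\xi$ run through the distinct forms among
$\alpha_{s1},\ldots,\alpha_{sn}$. Applying Hensel's lemma to the successive
polar coefficients, we split the completion of $E$ at $p_s$ canonically as
$\bigoplus_\xi E_{s\xi}$, where $\phi$ preserves the summands and $\phi-\xi$ is
regular on $E_{s\xi}$. Hence a universal bundle $\CE$ on $M\times X$ satisfies
$\CE|_{M\times p_s}=\bigoplus_\xi\CE_{s\xi}$.

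\subsection{Cohomology}
Complex varieties are taken with rational cohomology. The {\em tautological
ring} $R\subset H^\bullet(M)$ is generated by the K\"unneth components of the
Chern classes of $\CE$ and by the Chern classes of the $\CE_{s\xi}$. The
{\em pure part} is $PH^\bullet(M)=\bigoplus_jW_jH^j(M)$. It is the image of the
cohomology of any smooth compactification~\cite[Corollaire~3.2.17]{de}. Since
coherent sheaves extend to compactifications, it contains $R$.

\begin{thm}
\label{main}
Let $a\ge b+2$. There is $r_0$, depending only on $g,n,a,b$, such that for
$r\ge r_0$ and for all residues as in~\ref{types}
$$\dim H^\bullet(M)/PH^\bullet(M)\ \ge\ 2^{6g-5}\kappa^r.$$
In particular, $H^\bullet(M)$ is not pure and is not generated by tautological
classes.
\end{thm}

We prove this in Section~\ref{end}.

\subsection{The spectral surface}
\label{surface}
We need the spectral correspondence of~\cite{ks},~\cite{ddp} in the following
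form. Choose small Zariski neighbourhoods $X_s$ of the points $p_s$. For each
pair $(s,\xi)$, glue a copy of $T^*X_s$ to $T^*(X\setminus\{p_1,\ldots,p_r\})$
over $X_s\setminus p_s$, by translation by $\xi$. The resulting smooth surface
$S$ is separated, because the difference of two distinct forms $\xi$ has a pole.
Translations preserve the symplectic form, so $K_S$ is trivial. The fiber of the
projection $\pi:S\to X$ over $p_s$ is a disjoint union of affine lines
$\ell_{s\xi}$. If we keep only one line over each $p_s$, we get an affine bundle
over $X$. By the Gysin sequence,
\begin{equation}
\label{span}
H^\bullet(S)\ \text{is spanned by}\ \pi^*H^\bullet(X)\ \text{and the classes}\
[\ell_{s\xi}].
\end{equation}

Apply the usual spectral correspondence to $(E,\phi)$ away from the poles, and
to $(E_{s\xi},\phi-\xi)$ in the chart $(s,\xi)$. This identifies Higgs bundles of
type $\alpha$, also in families, with the pure one-dimensional sheaves $F$ on
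$S$ whose support is proper and has intersection number
$\#\{i:\alpha_{si}=\xi\}$ with each $\ell_{s\xi}$. Here $E=\pi_*F$.

For two such sheaves, of types $\alpha',\alpha''$ and ranks $n',n''$ over $X$,
the groups $\Ext^\bullet(F',F'')$ are computed by the two term complex
$f\mapsto\phi''f-f\phi'$ on $X$. Its first term is $\mathcal Hom(E',E'')$. Its
second term is $\mathcal Hom(E',E'')\otimes K_X$, where the block
$(\xi',\xi'')$ is allowed a pole of the same order $\pole(\xi'-\xi'')\ge0$ as
$\xi'-\xi''$. Therefore
\begin{equation}
\label{euler}
-\chi(F',F'')=n'n''(2g-2)+\sum_{s,i,j}\pole(\alpha'_{si}-\alpha''_{sj}).
\end{equation}
Let $F'=F''=F$ be stable. The trace splits off the complex $\CO_X\to K_X$, which
governs the unobstructed pair $(\det E,\tr\phi)$. The other summand has no $H^2$
by Serre duality. So $M$ is smooth with tangent spaces $\Ext^1(F,F)$. Its
dimension $m=2-\chi(F,F)$ is even.

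\subsection{A compactification}
\label{compact}
Let $\ol S\to X$ be a smooth projective compactification of $S\to X$, with fiber
class $f$ and an ample divisor $D$. By~\eqref{span}, the supports of all
$F\in M$ have the same numerical class $\beta$. Put $d=D\cdot\beta$. The number
$\chi_0=\chi(F)=1+n(1-g)$ is prime to $n=f\cdot\beta$.

Consider all pure sheaves on $\ol S$ with invariants $(\beta,\chi_0)$, and the
polarization $D+\nu f$. A proper nonzero saturated subsheaf has $D$-degree
$0<d'<d$ and $f$-degree $0\le n'\le n$. Stability requires its Euler
characteristic to be less than
$$\chi_0(d'+\nu n')/(d+\nu n).$$
This bound tends to $\chi_0n'/n$ as $\nu\to\infty$. If $0<n'<n$, the limit is
not an integer. If $n'=0$ or $n'=n$, the bound differs from its limit. Hence for
large $\nu$ there are no strictly semistable sheaves, and for sheaves supported
in $S$ stability agrees with that of Higgs bundles. Thus $M$ is open in the
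projective moduli space $\ol M$ of stable sheaves with invariants
$(\beta,\chi_0)$. As $\chi(F)$ and $\chi(F(f))=\chi_0+n$ are coprime, $\ol M$
carries a universal sheaf~\cite[Theorem~4.6.5]{hl}.

\section{The pure part}

\subsection{The class of the diagonal}
\label{diagonal}
We use Markman's lemma~\cite[Lemma~4]{ma}. Let $V_0\to V_1\to V_2$ be a complex
of vector bundles on a smooth variety, and let $\Delta$ be a smooth subvariety
of even codimension $m\ge2$. Suppose that the first map is an injection of
sheaves, that $V_1-V_0-V_2$ has rank $m-2$, and that the cokernels of
$V_1\to V_2$ and $V_1^\vee\to V_0^\vee$ are line bundles on $\Delta$. Then
$c_m(V_1-V_0-V_2)=[\Delta]$.

For the irregular types considered in~\cite{ll}, the next proposition is proved
there, by the same method.

\begin{prop}
\label{pure}
$PH^\bullet(M)=R$.
\end{prop}

\begin{proof}
We only need the case $m\ge2$, and we assume it. Let $Y$ be a resolution of the
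closure of $M$ in $\ol M$ which is an isomorphism over $M$. Let $\CF$ and $\CG$
be the universal sheaves on $M\times\ol S$ and $Y\times\ol S$, and let
$\Delta\subset M\times Y$ be the graph of the inclusion. Represent the relative
$R\Hom(\CF,\CG)$ on $M\times Y$ by a complex of vector bundles
$V_0\to V_1\to V_2$.

Since $K_S$ is trivial, $\Ext^2(F,G)=\Hom(G,F)^*$ for $F\in M$ and
$G\in\ol M$. By stability, $\Hom(F,G)$ and $\Hom(G,F)$ vanish off $\Delta$ and
are lines on $\Delta$. The two cokernels of~\ref{diagonal} are therefore locally
cyclic. Their scheme-theoretic support is the locus where the two families are
locally isomorphic, which is $M\times_{\ol M}Y=\Delta$. So
$[\Delta]=c_m(V_1-V_0-V_2)$.

Let $R'\subset H^\bullet(M)$ be generated by the classes
$\int_{\ol S}\ch(\CF)\gamma$, where $\gamma\in H^\bullet(\ol S)$. By
Grothendieck--Riemann--Roch, $[\Delta]\in R'\otimes H^\bullet(Y)$. The
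correspondence $[\Delta]$ acts as the restriction
$H^\bullet(Y)\to H^\bullet(M)$, so $PH^\bullet(M)\subset R'$.

As $\CF$ is supported in $M\times S$, the class $\int_{\ol S}\ch(\CF)\gamma$
depends only on $\gamma|_S$. The Todd class of $S$ is $1$. For
$\gamma\in\pi^*H^\bullet(X)$, Riemann--Roch for $\pi$ expresses this class
through the K\"unneth components of $\ch(\CE)$. For $\gamma|_S=[\ell_{s\xi}]$ it
equals $\ch(\CE_{s\xi})$. By~\eqref{span}, $R'\subset R$.
\end{proof}

\begin{cor}
\label{upper}
Let $n=3$ and $r\ge2$. Put $\kappa_0=3$ if $b=0$, and $\kappa_0=6$ if $b>0$.
If $a\ge b+2$, then $2\le m\le18g+6(a+1)r$ and
$$\dim PH^\bullet(M)\le(m+1)^{6g+6}\kappa_0^r.$$
\end{cor}

\begin{proof}
The bounds on $m$ follow from~\eqref{euler}. Let $R_0$ be generated by the
$6g+6$ K\"unneth components of $c_1(\CE),c_2(\CE),c_3(\CE)$. The $(m+1)$-st
power of a homogeneous class of positive degree is zero, so
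$\dim R_0\le(m+1)^{6g+6}$. For each $s$ we have
$\prod_\xi c(\CE_{s\xi})=c(\CE|_{M\times p_s})\in R_0$. The ranks of the
$\CE_{s\xi}$ are $(2,1)$ if $b=0$, and $(1,1,1)$ if $b>0$. The corresponding
ring of partially symmetric polynomials in three variables is free of rank
$\kappa_0$ over the symmetric ones. Hence $\kappa_0^r$ elements span $R$
over~$R_0$.
\end{proof}

\section{Wild character varieties of rank three}

\subsection{Stokes data}
\label{stokes}
In this section $n=3$. Let $G=GL_3$, let $L=GL_2\times GL_1$, and let $T$ be the
diagonal torus. Let $U^\pm$ be the unipotent radicals of the two parabolic
subgroups with Levi factor $L$, and let $N^\pm\subset SL_2\subset L$ be the
unitriangular subgroups. For $b>0$ we set
$$\CB=L\times^T(N^-\times N^+)^b,\qquad
\mu:\CB\to SL_2,\quad[l,n_1,\ldots,n_{2b}]\mapsto ln_1\cdots n_{2b}l^{-1}.$$
For $b=0$ we let $\CB$ be a point, and $\mu=1$.

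Fix formal monodromies $h_s=\diag(y_s,y_s,y'_s)$, $1\le s\le r$. We assume that
they are {\em generic}: $\prod_s\det h_s=1$, and $w_1\cdots w_r\ne1$ whenever
each $w_s$ is an eigenvalue of $h_s$. Let $\wt M_B$ be the affine variety of
solutions of
\begin{equation}
\label{relation}
\prod_{j=1}^g[A_j,B_j]\ \prod_{s=1}^r
C_s^{-1}h_s\,\mu(e_s)\,u_{s,1}\cdots u_{s,2a}\,C_s=1,
\end{equation}
where $A_j,B_j,C_s\in G$, $e_s\in\CB$, and $(u_{s,i})_i\in(U^+\times U^-)^a$. An
element $(\gamma,(l_s))\in G\times L^r$ conjugates $A_j,B_j$ by $\gamma$,
conjugates $u_{s,i}$ by $l_s$, and sends $(C_s,e_s)$ to
$(l_sC_s\gamma^{-1},l_se_s)$. Scalars act trivially, and we put
$\Gamma=(G\times L^r)/\BC^*$. The quotient $M_B=\wt M_B/\Gamma$ is the wild
character variety with irregular type $Q$ at each point and formal monodromies
$h_s$. We have written it with the Stokes data grouped by levels, as
in~\cite[Sections~7,~8]{bo}.

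The action of $\Gamma$ is free. Indeed, if $(\gamma,(l_s))$ fixes a point, then
$\gamma$ commutes with $A_j,B_j$, while $l_s=C_s\gamma C_s^{-1}$ commutes with
$h_s$, with the $u_{s,i}$, and with the unipotent factors $ln_il^{-1}$ of
$\mu(e_s)$. Take the determinant of~\eqref{relation} on an eigenspace of
$\gamma$. Genericity excludes eigenspaces of dimension $1$ or $2$, so $\gamma$
is scalar. By Luna's theorem $\wt M_B\to M_B$ is a principal $\Gamma$-bundle.
As a quasi-Hamiltonian reduction by a free action, $M_B$ is smooth~\cite{bo}.

\begin{thm}
\label{betti}
a) There is a constant $c$, depending only on $g$, such that
$$\dim H^\bullet(M_B)\ge2^{6g-4}\kappa^r-c\,a^2r^23^r.$$

b) Let $g=0$ and $b=0$. For all but finitely many pairs $(a,r)$ with $a\ge2$ and
$r\ge5$, we have $H^{\rm odd}(M_B)\ne0$ for every generic choice of the $h_s$.
\end{thm}

The proof is completed in~\ref{evaluate}.

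\begin{cor}
\label{false}
The formula for the weighted Poincar\'e polynomials of wild character varieties
conjectured in~\cite[Section~1.7]{di} is false.
\end{cor}

\begin{proof}
For $b=0$ and $y_s\ne y'_s$, the variety $M_B$ is the one considered there, with
partition $(2,1)$ and pole order $a+1$ at every point. The conjecture computes
$\sum_{i,j}\dim\operatorname{Gr}^W_iH^j(M_B)\,u^{i/2}(-v)^j$. For $g=0$ the
predicted answer is a rational function of the two Macdonald parameters
$u^{-1}$ and $u^{-1}v^{-2}$. It is therefore even in $v$, contrary to
Theorem~\ref{betti}~b).
\end{proof}

\subsection{Rotation of the lower level}
\label{rotation}
Let $b>0$. Then $\CB$ is the space of pairs formed by $x\in SL_2$ and a sequence
of vectors $(v_i)_{i\in\BZ}$ in the plane such that
\begin{equation}
\label{chain}
\det(v_i,v_{i+1})=1,\qquad v_{i+2b}=(-1)^bxv_i,
\end{equation}
taken up to the rescalings $v_i\mapsto t^{(-1)^i}v_i$. To see this, let
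$\gamma_j\in SL_2$ have columns $v_{2j},v_{2j+1}$. The condition
$\det(v_{2j+1},v_{2j+2})=1$ says that $-\gamma_j^{-1}\gamma_{j+1}$ has top left
entry $1$, that is, it factors as $n_{2j+1}n_{2j+2}\in N^-N^+$. The
corresponding point of $\CB$ is $[\gamma_0,n_1,\ldots,n_{2b}]$, and its image
under $\mu$ is $x$.

A point of $\CB$ is determined by the lines spanned by the $v_i$, and $L$ acts
by moving these lines. The shift $\rho:(v_i)\mapsto(v_{i-1})$ commutes with $L$
and preserves $\mu$. On $\mu^{-1}(x)$, the power $\rho^{2b}$ acts as $x^{-1}$.
For $b=0$ we put $\rho=1$. Applying $\rho$ to all the $e_s$ at once, we get
automorphisms of $\wt M_B$ and $M_B$, also written $\rho$.

\subsection{Reduction to a finite field}
Spread out these data over a finitely generated ring, and specialize to a finite
field $\BF_{q_0}$ of odd characteristic. We can do this so that the $h_s$ stay
generic, $\wt M_B\to M_B$ stays a principal bundle, and the $\ell$-adic Betti
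numbers with compact support equal the complex ones. Let $q$ be a power of
$q_0$, and let $\Fr$ be the Frobenius map over $\BF_q$. We set
$$P(q)=\sum_j(-1)^j\tr\big(\rho\Fr,H^j_c(M_B,\ol\BQ_\ell)\big).$$
For $x\in SL_2(\BF_q)$, let $\mathsf n(x)$ be the number of fixed points of
$\rho\Fr$ on $\mu^{-1}(x)$.

\begin{lem}
\label{trace}
a) $|\Gamma(\BF_q)|\,P(q)=\sum\mathsf n(x_1)\cdots\mathsf n(x_r)$. The sum is
over the solutions in $\BF_q$ of~\eqref{relation}, with each $\mu(e_s)$ replaced
by a variable $x_s\in SL_2$.

b) Suppose that $P$ is given by an element of $\BQ(q)$. Then $P$ is a
polynomial, and $|P(-1)|\le\dim H^\bullet(M_B)$. If $b=0$, then $P(1)$ is the
Euler characteristic of $M_B$.
\end{lem}

\begin{proof}
Let $\varpi$ be the map on $\wt M_B$ which replaces each $e_s$ by
$x_s=\mu(e_s)$. Elements of $SL_2(\ol\BF_q)$ have finite order, so $\rho$ has
finite order on each fiber of $\varpi$ over a closed point. On the fiber over an
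$\BF_q$-point, $\rho\Fr$ is thus the Frobenius map of another
$\BF_q$-structure, and its trace is $\prod_s\mathsf n(x_s)$;
cf.~\cite[Section~3]{dl}. By the trace formula on the base of $\varpi$, the sum
in a) is the trace of $\rho\Fr$ on $H^\bullet_c(\wt M_B)$. Since $\Gamma$ is
connected, there is a spectral sequence
$$H^i_c(M_B)\otimes H^j_c(\Gamma)\Rightarrow H^{i+j}_c(\wt M_B),$$
in which $\rho$ acts on the first factor only. This gives a).

The eigenvalues of $\rho$ on the stalks of the constructible sheaves
$R^j\varpi_!\ol\BQ_\ell$ are roots of unity, hence so are its eigenvalues on
$H^\bullet_c(\wt M_B)$. Every eigenvalue on $H^\bullet_c(M_B)$ is among them,
because in its generalized eigenspace the term of the spectral sequence with
maximal $i$ and $j$ survives. As $\rho$ commutes with Frobenius, we get
$$P(q_0^k)=\sum_i\pm\zeta_i\omega_i^k\qquad(k\ge1).$$
Here the $\zeta_i$ are roots of unity and the $\omega_i$ are algebraic integers.
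By Poincar\'e duality there are $\dim H^\bullet(M_B)$ terms. Thus the rational
function $P$ has integer values at infinitely many integers, and so it is a
polynomial. The functions $k\mapsto\omega^k$ are linearly independent, so the
coefficient of $q^j$ in $P$ is $\sum_{\omega_i=q_0^j}\pm\zeta_i$, and the terms
with other $\omega_i$ cancel. Both remaining assertions follow.
\end{proof}

\begin{lem}
\label{drinfeld}
The element $\mathsf N=\sum_x\mathsf n(x)\,x$ is central in the group algebra of
$GL_2(\BF_q)$. If $b=0$, then $\mathsf N=1$. If $b>0$, it acts on the
irreducible representations of dimensions $1$, $q$, $q+1$ by $q^{2b+1}(q-1)$,
$1-q$, $0$ respectively.
\end{lem}

\begin{proof}
Centrality holds because $\rho$ commutes with $L$, and the case $b=0$ is clear.
Let $b>0$. At a fixed point of $\rho\Fr$, each line is the Frobenius image of
the preceding one. We can then rescale so that $v_i=\Fr^iv$, in exactly $q+1$
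ways. By~\eqref{chain}, $(q+1)\mathsf n(x)$ is the number of solutions of
$\Fr^{2b}v=(-1)^bxv$ on the Drinfeld curve
$\mathbf D=\{v:\det(v,\Fr v)=1\}$.

The smooth completion $\ol{\mathbf D}$ is obtained by adding $\BP^1(\BF_q)$, and
$H^1(\ol{\mathbf D})$ is a sum of cuspidal representations of $SL_2(\BF_q)$;
see~\cite[Chapters~2,~4]{bon}. The trace formula gives
$$(q+1)\mathsf n(x)=q^{2b}-\St(x)+(\text{a combination of cuspidal characters}),$$
where $\St$ is the Steinberg character. A representation $\sigma$ of dimension
$1$ or $q$ restricts to $SL_2(\BF_q)$ as $1$ or $\St$ respectively. If
$\dim\sigma=q+1$, the restriction contains neither of these, and no cuspidal
representation. The scalar in question is
$q(q^2-1)\langle\mathsf n,\ol\sigma\rangle/\dim\sigma$, which gives the stated
values.
\end{proof}

\subsection{Local factors}
\label{local}
From now until the end of this section, $G,L,U^\pm,N^\pm$ stand for the groups
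of $\BF_q$-points. Put $\Phi=q^2+q+1$, so that $|G|/|L|=q^2\Phi$. Let
$\Sigma^\pm$ be the sum of the elements of $U^\pm$. Lemma~\ref{trace}~a) and the
Frobenius formula give
\begin{equation}
\label{frobenius}
\begin{gathered}
P(q)=(q-1)\sum_{\chi\in\operatorname{Irr}G}
\left(\frac{|G|}{\chi(1)}\right)^{2g-2}\prod_{s=1}^rc_\chi(h_s),\\
c_\chi(h)=\frac{q^2\Phi}{\chi(1)}\,
\chi\big(h\,\mathsf N\,(\Sigma^+\Sigma^-)^a\big).
\end{gathered}
\end{equation}
Let $V$ be the representation with character $\chi$. The operator
$\Sigma^+\Sigma^-$ commutes with $L$ and maps $V$ into $V^{U^+}$. The $L$-module
$V^{U^+}$ is multiplicity free, so this operator acts on each irreducible
summand $\sigma$ by a scalar $t_{\chi\sigma}$. Hence
\begin{equation}
\label{factor}
c_\chi(h)=\frac{q^2\Phi}{\chi(1)}\sum_{\sigma\subset V^{U^+}}
t_{\chi\sigma}^a\,\tr(h\mathsf N,\sigma).
\end{equation}

The principal series representations of $GL_n(\BF_q)$, that is, those with a
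vector fixed by the upper unitriangular group, are indexed by collections of
partitions $\lambda^1,\ldots,\lambda^k$ of total size $n$, attached to distinct
characters $\theta_1,\ldots,\theta_k$ of $\BF_q^*$. For such $\chi$, the
summands $\sigma$ are obtained by removing one box, and $GL_1$ acts by the
character attached to this box. Let $\operatorname{ct}(\chi)$ be the sum of the
contents of all the boxes. We use the following
result~\cite[Theorem~4.3.4 and~(4.3.15)]{hmw}. The sum of all upper
unitriangular matrices, multiplied by the sum of all lower ones, acts on the
vectors fixed by the upper group as the scalar
$q^{\binom n2+\operatorname{ct}(\chi)}$. (This operator is the square of the
longest element of the Yokonuma--Hecke algebra.) For $GL_3$ this element is the
product of $\Sigma^+\Sigma^-$ and the analogous element for $GL_2$. Thus
$t_{\chi\sigma}=q^{2+\operatorname{ct}(\chi)-\operatorname{ct}(\sigma)}$.

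The principal series falls into six types $\tau$. The numbers $\epsilon_\tau$
will be used below.
$$\begin{array}{c|c|c|c|c}
\tau&\text{partitions}&d_\tau=\chi(1)&(\dim\sigma,\ t_{\chi\sigma})
&\epsilon_\tau\\ \hline
1&(3)&1&(1,q^4)&1\\
2&(2,1)&q(q+1)&(1,q),\ (q,q^3)&1\\
3&(1,1,1)&q^3&(q,1)&1\\
4&(2),(1)&\Phi&(1,q^2),\ (q+1,q^3)&-1\\
5&(1,1),(1)&q\Phi&(q,q^2),\ (q+1,q)&-1\\
6&(1),(1),(1)&(q+1)\Phi&(q+1,q^2)\ \text{three times}&1/3
\end{array}$$
Put $c_\tau=c_\chi(1)$ for $\chi$ of type $\tau$. From~\eqref{factor} and
Lemma~\ref{drinfeld} we obtain
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
&b=0&b>0\\ \hline
c_1&q^{4a+2}\Phi&q^{4a+2b+3}(q^3-1)\\
c_2&q^{a+1}\Phi\,\frac{1+q^{2a+1}}{1+q}
&q^{a+2b+2}(q^3-1)\,\frac{1-q^{2a-2b}}{1+q}\\
c_3&\Phi&1-q^3\\
c_4&q^{2a+2}(1+q^a+q^{a+1})&q^{2a+2b+3}(q-1)\\
c_5&q^{a+1}(1+q+q^{a+1})&q^{2a+2}(1-q)\\
c_6&3q^{2a+2}&0
\end{array}$$

\begin{prop}
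\label{count}
With $|G|=q^3(q-1)(q^2-1)(q^3-1)$, we have
\begin{equation}
\label{formula}
P(q)=(q-1)^2\sum_{\tau=1}^6\epsilon_\tau
\left(\frac{|G|}{d_\tau}\right)^{2g-2}c_\tau^r.
\end{equation}
\end{prop}

\begin{proof}
We first show that only the principal series contributes to~\eqref{frobenius}.
If $\chi$ is cuspidal, then $V^{U^+}=0$. Any other $\chi$ outside the principal
series is parabolically induced from $\sigma=\sigma_0\boxtimes\theta$ with
$\sigma_0$ cuspidal. Then $V^{U^+}=\sigma$, and $\sigma$ occurs for no other
$\chi$. For $l\in L$, the trace of $l\Sigma^+\Sigma^-$ in the regular
representation of $G$ is $|G|\delta_{l,1}$. Taking the coefficient of $\sigma$
in this class function gives $\chi(1)t_{\chi\sigma}=q^2\Phi\dim\sigma$, so
$t_{\chi\sigma}=q^2$. Therefore the summand of~\eqref{frobenius} depends on
$\theta$ only through the factor $\theta(y'_1\cdots y'_r)$. Its sum over
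$\theta$ vanishes by genericity.

Now let $\chi$ have type $\tau$. By~\eqref{factor}, $\prod_sc_\chi(h_s)$ is a
linear combination of expressions $\theta_1(w_1)\cdots\theta_k(w_k)$. The
coefficients do not depend on the $\theta_j$, and they add up to $c_\tau^r$.
Each $w_j$ is a product of $|\lambda^j|$ eigenvalues of every $h_s$, and
$w_1\cdots w_k=1$. By genericity no nonempty proper subproduct equals $1$.
Inclusion--exclusion now shows that the sum of such an expression over ordered
$k$-tuples of distinct characters is $q-1$, $-(q-1)$, $2(q-1)$ for $k=1,2,3$.
A character $\chi$ arises from six tuples if $\tau=6$, and from one tuple
otherwise. This produces the factor $(q-1)\epsilon_\tau$.
\end{proof}

\begin{rem}
For $(g,r,a,b)=(0,2,1,0)$ and $(0,1,2,1)$ the variety $M_B$ has dimension zero,
and~\eqref{formula} simplifies to $P=1$. For $b=0$ the factors~\eqref{factor}
have the shape predicted by the unrefined formula of~\cite{di}.
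Corollary~\ref{false} concerns only its refinement.
\end{rem}

\subsection{Proof of Theorem~\ref{betti}}
\label{evaluate}
By Lemma~\ref{trace}~b), $P$ is a polynomial. Its value at $q=\pm1$ is the sum
of the constant terms of the Laurent expansions of the six summands
of~\eqref{formula} at this point. All implied constants below depend only
on~$g$.

At $q=-1$ we have $|G|/d_2=-8$ and $|c_2|=\kappa$. So the summand with $\tau=2$
has absolute value $2^{6g-4}\kappa^r$. For $\tau\ne2$ the function
$(|G|/d_\tau)^{2g-2}$ has at most a double pole. Moreover $|c_\tau(-1)|\le3$,
and for $j\le2$ the $j$-th derivative of $c_\tau$ at $-1$ is $O(a^j)$. These
summands therefore contribute $O(a^2r^23^r)$. Now a) follows from
Lemma~\ref{trace}~b).

Let $g=b=0$. At $q=1$ the function $(q-1)^2(d_\tau/|G|)^2$ has a pole of order
four. We have $c_\tau(1)=3$, and for $j\le4$ the $j$-th derivative of $c_\tau$
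at $1$ is $O(a^j)$. Hence $P(1)=O(a^4r^43^r)$, and
$$2\dim H^{\rm odd}(M_B)=\dim H^\bullet(M_B)-P(1)\ge
\frac{(2a+1)^r}{16}-O(a^4r^43^r).$$
For $a\ge2$ and $r\ge5$ we have $((2a+1)/3)^r\ge(2a/3)^5(5/3)^{r-5}$. So the
ratio of $(2a+1)^r$ to $a^4r^43^r$ tends to infinity with $a+r$. This proves b).
\qed

\section{Impure classes}
\label{end}

\subsection{Rank three}
\label{three}
Let $n=3$, so that all residues are zero. To $(E,\phi)\in M$ we attach the
bundle $E(-p_1)$ with the single parabolic weight $2/3$ at $p_1$. It has
parabolic degree zero. The wild nonabelian Hodge
theorem~\cite[Theorems~0.1,~0.2]{bb} gives a diffeomorphism from $M$ to the
moduli space of stable connections with irregular type $2Q$ at each $p_s$, whose
residue and weight are the scalar $2/3$ at $p_1$ and zero at the other points.
The formal monodromy $h_1$ is then a scalar primitive cube root of unity, and
$h_s=1$ for $s>1$. This choice is generic, so all such connections are
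irreducible. By the irregular Riemann--Hilbert correspondence~\cite{bo}, $M$ is
diffeomorphic to $M_B$; see also~\cite{hs}. We use only the equality of their
Betti numbers.

Let $a\ge b+2$ and $r\ge2$. Theorem~\ref{betti}~a) and Corollary~\ref{upper}
give
$$\dim H^\bullet(M)/PH^\bullet(M)\ge
2^{6g-4}\kappa^r-c\,a^2r^23^r-(m+1)^{6g+6}\kappa_0^r.$$
If $b=0$, then $\kappa\ge5$ and $\kappa_0=3$. If $b>0$, then $\kappa\ge8$ and
$\kappa_0=6$. Since $m$ grows linearly in $r$, Theorem~\ref{main} holds for
$n=3$.

\subsection{A correspondence}
\label{corr}
Let $n>3$ and $r\ge n$. Let $M'$ be the wild Hitchin space of type
$(\alpha_{si})_{i<n}$; this type again satisfies the conditions of~\ref{types}.
Let $M''$ be the moduli space of Higgs line bundles of degree $0$ and type
$(\alpha_{sn})$. As $\sum_s\lambda_{sn}=0$, it is the product of
$\operatorname{Pic}^0X$ and a nonempty affine space. We regard all these Higgs
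bundles as sheaves on $S$.

The support of $F''\in M''$ is a section of $\pi$ through the line
$\ell_{1,\alpha_{1n}}$. By~\ref{types}~(b), the support of $F'\in M'$ misses this
line. So the two supports have no common component. Hence $\Hom$ vanishes in
both directions, and by duality so does $\Ext^2$. Both $\Ext^1$ groups have the
dimension $k$ given by~\eqref{euler}. Since $Q_n$ differs from $Q_1$ or from
$Q_3$, we have $k\ge2r-2(n-1)>0$. Let $\bp:Z\to M'\times M''$ be the
$\BP^{k-1}$-bundle of nonsplit extensions
$$0\to F''\to F\to F'\to0.$$

A sheaf of degree $1$ is stable if and only if its subsheaves of smaller rank
have degree at most $0$; ranks and degrees are taken over $X$. The middle term
$F$ is stable. Indeed, a subsheaf of smaller rank cannot surject onto $F'$,
since it would split the extension. So its image in $F'$ and its intersection
with $F''$ both have degree at most $0$. We obtain a morphism $\bq:Z\to M$.

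\begin{prop}
\label{raise}
The morphism $\bq$ is a closed embedding of codimension $k-1$, and
$$\bq_*\bp^*:\ H^j(M'\times M'')(1-k)\to H^{j+2k-2}(M)$$
is an injective morphism of mixed Hodge structures.
\end{prop}

\begin{proof}
Suppose that $F\in M$ contains some $F''\in M''$. By stability $F''$ is
saturated, the quotient $F/F''$ is stable, and the extension does not split.
Thus $Z$ is a relative Quot scheme over $M$, and $\bq$ is proper. There are no
nonzero maps from sheaves in $M''$ to sheaves in $M'$. It follows that the
subsheaf $F''\subset F$ is unique, and that the tangent space
$\Hom(F'',F/F'')$ to the fiber of $\bq$ is zero. So $\bq$ is a closed embedding.
By additivity of $\chi$ we have $\dim M=\dim M'+\dim M''+2k-2$, which gives the
codimension.

On a fiber $\BP^{k-1}$ of $\bp$, the universal sheaf is, up to a twist, an
extension of $F'\boxtimes\CO$ by $F''\boxtimes\CO(1)$. Modulo trivial bundles,
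the restrictions of the tangent bundles to this fiber have the $K$-theory
classes
$$[TM]=k[\CO(1)]+k[\CO(-1)],\qquad[TZ]=k[\CO(1)].$$
The normal bundle of $Z$ thus has total Chern class $(1-\eta)^k$ on the fiber,
where $\eta$ is the hyperplane class. Its Euler class has degree $(-1)^{k-1}k$
there. By the self-intersection and projection formulas,
$\bp_*\bq^*\bq_*\bp^*=(-1)^{k-1}k$. Hence $\bq_*\bp^*$ is injective. Pullbacks
and Gysin maps are morphisms of mixed Hodge structures, with the indicated
twist.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $n>3$ and $r\ge n$. The pullback
$H^\bullet(M')\to H^\bullet(M'\times M'')$ is injective, and morphisms of mixed
Hodge structures are strict for the weight filtration. So
Proposition~\ref{raise} gives
$$\dim H^\bullet(M)/PH^\bullet(M)\ge\dim H^\bullet(M')/PH^\bullet(M').$$
By our choice of numbering in~\ref{types}, the spaces $M$ and $M'$ have the same
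$a$, $b$ and $\kappa$. The theorem follows from~\ref{three} by induction on $n$.
\qed

\end{document}
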